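\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{\textbf{The price of the base ring \\ in physical-layer network coding}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rate at which a relay can decode the sum of messages over a fixed finite ring from a Gaussian multiple-access channel, using arbitrary codes. We prove that every finite ring loses a positive fraction of the channel capacity at high signal-to-noise ratio. For two terminals and a ring which is free over $\Z_m$, this fraction is $(1+o(1))/(2\log_2 m)$ as $m\to\infty$. When the order of the ring is a power of two and the terminals do not know the signs of their gains, we find the exact capacity above an explicit threshold. For the XOR of two bit strings it is $\frac13\log_2(1+2P)$, for all $P\ge 7/2$.
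\end{abstract}

\section*{Introduction and motivation}

Physical-layer network coding (PNC) turns the superposition of radio signals into linear algebra. In its basic step $K$ terminals encode messages $W_1,\dots,W_K$ from a module $\Omega$ as vectors $X_1,\dots,X_K\in\R^n$ of power at most $P$. A relay observes
\begin{equation}\label{channel}
Y=X_1+\dots+X_K+Z,
\end{equation}
where $Z$ is standard Gaussian noise, and has to decode $W_1+\dots+W_K$. Feng, Silva, and Kschischang \cite{FSK} showed that nested lattice schemes make $\Omega$ a module over a finite principal ideal ring $R$, such as $\Z_2[i]$ or $\Z_m[i]$. The network then becomes a matrix channel over $R$, whose end-to-end coding theory was developed in \cite{FNKS} and by Gorla and Ravagnani \cite{GR}.

The end-to-end theory takes $R$ and $\Omega$ as given, and $|\Omega|$ caps the throughput of every submodule code. This raises a prior question: \emph{for a given ring $R$, how large can $\Omega$ be?}

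If the ring may grow, the answer is known up to a constant. Nested lattices achieve $\frac12\log(\frac1K+P)$ bits per channel use \cite{WNPS,NG}, and no code exceeds the cut-set bound $\frac12\log(1+P)$. If $R$ is fixed and has characteristic $m$, nested lattices stop at $\log m$ bits, because a quotient of a lattice in $\R^n$ is generated by $n$ elements. One can pass this barrier by computing integer sums inside a large field, as in \cite{KM,JWG}. For the XOR of two bit strings this yields $\frac13\log(\frac12+P)$. To our knowledge, no upper bound that depends on the ring was available. Thus nothing ruled out nonlinear codes that compute the XOR within a constant of the cut-set bound.

We show that the loss is real, and that it is governed by the number of generators of the abelian group $\Omega$. For two terminals, each generator costs at most half a bit and at least one sixth of a bit, up to $O(n)$ bits in total. The cost tends to half a bit for $\Z_m$-free modules as $m$ grows. It is exactly half a bit, with no $O(n)$ term, if $\Omega$ is a $2$-group with at least $n$ generators and the code has to work for both signs of the gains. The last requirement is natural, since in compute-and-forward the terminals do not know the channel coefficients \cite{NG}. Theorem~\ref{main} states these results as bounds on capacity, for any number of terminals.

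The main tool is an inequality for random variables in $\Z^n\times M$, with $mM=0$. It bounds the growth of entropy under addition in terms of the mutual information between the two components, and its constant is asymptotically sharp. Inequalities of this kind with a non-sharp constant follow from Bukh's method for sums of dilates \cite{Bukh}. Entropic versions appear in \cite{WSV} and, for reduction modulo two, in \cite{GMT}. To reach the sharp constant we combine this method with the fibring argument of Gowers, Green, Manners, and Tao \cite{GGMT}, which is related to the doubling trick of \cite{GN}. Sumset estimates were applied to interference channels in \cite{EO,WSV}. Converse arguments for computation that compare several receivers appear in \cite{KHN,ZLG}.

The paper is organized as follows. Section~\ref{secprel} collects facts on ranks and on entropies of sums. Section~\ref{seccodes} defines the capacities and states the main theorem. Section~\ref{secdoubling} proves the entropy inequality, and Section~\ref{secbounds} derives the upper bounds. Section~\ref{secconstr} constructs the codes and completes the proof.

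\section{Algebraic preliminaries}\label{secprel}

Throughout, $R$ is a nonzero finite ring and logarithms are in base $2$. Only the additive group of $R$ will matter. We write $H$ for entropy, $h$ for differential entropy, and $I$ for mutual information.

\subsection{Modules and rank}

\begin{definition}
The \textbf{rank} $\rk(\Omega)$ of a finite module $\Omega$ is the least number of generators of $\Omega$ as an abelian group. The \textbf{width} of $R$ is $\beta(R)=\log|R|/\rk(R)$.
\end{definition}

By the structure theorem for finite abelian groups,
\begin{equation}\label{rank}
\rk(\Omega)=\max_{p \text{ prime}}\dim_{\F_p}(\Omega/p\Omega).
\end{equation}
Hence $\rk(R^\ell)=\log|R^\ell|/\beta(R)$ for all $\ell$. If $R$ has characteristic $m$, then $\beta(R)\le\log m$, with equality exactly when $R$ is free over $\Z_m$.

\begin{examples}
The rings $\Z_m$ and $\Z_m[i]$ have width $\log m$. The field $\F_{p^s}$ has width $\log p$, whatever $s$ is. The chain ring $\Z[i]/(1+i)^3$ has additive group $\Z_4\times\Z_2$ and width $3/2$.
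\end{examples}

\subsection{Entropy of sums}

In this subsection random variables take finitely many values in an abelian group.

\begin{notation}
We let $\Delta(U,S)=H(S+U)-H(S)$, where $U$ and $S$ are replaced by independent copies. Thus $\Delta(U,S)=I(U;S+U)$ depends only on the two distributions.
\end{notation}

Recall that $H(S+U)\ge\max\{H(S),H(U)\}$ for independent $S$ and $U$. The next facts are standard, see e.g.\ \cite{KV}.

\begin{lemma}\label{calculus}
\begin{enumerate}[label={\arabic*)}]
\item Let $S_1,\dots,S_j$ be independent, and let $U_1,\dots,U_j$ have any joint distribution. Then $\Delta(\sum_i U_i,\sum_i S_i)\le\sum_i\Delta(U_i,S_i)$.
\item If $S,S'$ are independent, then $\Delta(U,S+S')\le\Delta(U,S)$.
\item If $U,U'$ are independent, then $\Delta(U+U',S)\le\Delta(U,S)+\Delta(U',S)$.
\item $\Delta(aU,aS)\le\Delta(U,S)$ for all $a\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
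Take the $S_i$ independent of $(U_i)_i$. The left side of 1) is $I((U_i)_i;\sum_i(U_i+S_i))$. It is at most $I((U_i)_i;(U_i+S_i)_i)\le\sum_i H(U_i+S_i)-\sum_i H(S_i)$. Part 2) is the case $U_2=0$ of 1). Part 3) follows from 2) by adding $U$ and $U'$ one at a time. Part 4) is the data processing inequality.
\end{proof}

The following is an entropic form of the digit expansion used in \cite{Bukh}.

\begin{lemma}\label{digits}
Let $L\ge2$ and $m=\sum_{i=0}^j m_iL^i$ be integers. Then
$$\Delta(mU,S)\le j\,\Delta(LS,S)+\sum_{i=0}^j\Delta(m_iU,S).$$
\end{lemma}

\begin{proof}
Let $T=\sum_{i=0}^jL^iS^{(i)}$, where the $S^{(i)}$ are independent copies of $S$, independent of $U$. Then
$$\Delta(mU,S)\le H(T+mU)-H(S)=\Delta(mU,T)+H(T)-H(S).$$
By parts 1) and 4) of Lemma~\ref{calculus}, $\Delta(mU,T)\le\sum_i\Delta(m_iU,S)$. Now build $T$ from $S^{(0)}$ by adding its terms in order. By parts 2) and 4), the $i$-th term raises the entropy by at most $\Delta(L^iS,L^{i-1}S)\le\Delta(LS,S)$.
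\end{proof}

\begin{lemma}\label{maxent}
Let $V$ take values in $\Z^n$. If $\E\|V-g(Y)\|^2\le ns$ for some function $g$ of a random variable $Y$, then $H(V\mid Y)\le\frac n2\log\big(2\pi e(s+\frac1{12})\big)$.
\end{lemma}

\begin{proof}
Let $U$ be uniform on $[-\frac12,\frac12)^n$ and independent of $(V,Y)$. Then $H(V\mid Y)=h(V+U\mid Y)\le h(V+U-g(Y))$. Gaussian vectors maximize $h$ for a given second moment.
\end{proof}

\begin{example}[a shaping variable]\label{shaping}
Fix $m\ge2$. Let $\xi=mB+U$, where $B$ is binomial with parameters $\nu$ and $\frac12$, and $U$ is independent and uniform on $\{0,\dots,m-1\}$. Then $\xi$ is exactly uniform modulo $m$, and $H(\xi)=\log m+H(B)$. Let $\sigma^2$ be the variance of $\xi$. As $\nu\to\infty$ we have $H(B)=\frac12\log(2\pi e\nu/4)+o(1)$, hence
$$\sigma^2\to\infty,\qquad H(\xi)=\tfrac12\log(2\pi e\sigma^2)+o(1).$$
\end{example}

\section{Computation codes and computation capacity}\label{seccodes}

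\begin{notation}
Fix $K\ge2$ and $P>0$. We let
$$\gamma=\tfrac12\log(1+KP),\qquad t=\lfloor\log K\rfloor .$$
Notice that $\gamma$ differs from the cut-set bound by at most $\frac12\log K$.
\end{notation}

\begin{definition}
A \textbf{computation code} of length $n$ for a finite module $\Omega$ consists of arbitrary maps $f_1,\dots,f_K:\Omega\to\R^n$ with $\|f_k(w)\|^2\le nP$ for all $k$ and $w$. Its \textbf{rate} is $\frac1n\log|\Omega|$.

Let $W_1,\dots,W_K$ be independent and uniform on $\Omega$, and let $X_k=f_k(W_k)$. For $\eps\in\{\pm1\}^K$ put
$$Y_\eps=\sum_k\eps_kX_k+Z,\qquad W_\eps=\sum_k\eps_kW_k,$$
where $Z$ is an independent standard Gaussian vector. The \textbf{error probability} $p_\eps$ is the least probability of error in estimating $W_\eps$ from $Y_\eps$. We write $\mathbf 1=(1,\dots,1)$.
\end{definition}

\begin{definition}
The \textbf{computation capacity} $C_R(P)$ is the supremum of the limiting rates of sequences of codes with $n\to\infty$, $\Omega$ of the form $R^\ell$, and $p_{\mathbf 1}\to0$. The \textbf{sign-oblivious computation capacity} $C^\pm_R(P)$ is defined in the same way, with the requirement $\max_\eps p_\eps\to0$.
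\end{definition}

In the second setting the relay knows the signs and the terminals do not. Clearly $C_R^\pm(P)\le C_R(P)$. We can now state our main result.

\begin{theorem}\label{main}
Let $R$ be a finite ring of width $\beta$, and assume that $P\ge4^\beta-1/K$. Below, $O_K(1)$ denotes a constant that depends only on $K$.
\begin{enumerate}[label={\arabic*)}]
\item For every $R$,
$$\frac{\beta}{\beta+\frac12\log K}\,\gamma\ \le\ C_R^\pm(P)\ \le\ C_R(P)\ \le\ \frac{\beta}{\beta+t/6}\,\gamma+O_K(1).$$
If $|R|$ is a power of two, then $t/6$ may be replaced by $t/4$.
\item If $R$ is free over $\Z_m$, then
$$C_R(P)\le\frac{\beta}{\beta+(\frac12-\eta_m)t}\,\gamma+O_K(1),$$
where $\eta_m$ depends only on $m$, and $\eta_m=O(1/\log\log m)$ as $m\to\infty$.
\item If $|R|$ and $K$ are powers of two, then
$$C^\pm_R(P)=\frac{\beta}{2\beta+\log K}\,\log(1+KP).$$
\end{enumerate}
\end{theorem}

\begin{examples}
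We list some consequences.
\begin{itemize}
\item Let $K=2$ and $R=\Z_2$, $\Z_2[i]$, or $\F_{2^s}$. Then $C_R^\pm(P)=\frac13\log(1+2P)$ for $P\ge7/2$. Even with known signs, $C_R(P)\le\frac25\log P+O(1)$. Thus at least one fifth of the cut-set bound is lost at high signal-to-noise ratio.
\item Let $K=2$ and $R=\Z_{2^s}[i]$, the ring of $4^s$-QAM. Then $C_R^\pm(P)=\frac{s}{2s+1}\log(1+2P)$ for $P\ge4^s-\frac12$.
\item Let $K=2$ and $R=\Z_m[i]$. As $P\to\infty$, all limit points of $C_R(P)/\gamma$ are of the form $1-(1+o(1))/(2\log m)$, where $o(1)$ refers to $m\to\infty$.
\item For fixed $R$ and growing $K$, these limit points are of order $1/\log K$. If the ring may grow with $P$, the corresponding limit is $1$ for every $K$.
\end{itemize}
\end{examples}

\begin{remark}
The upper bounds on $C_R(P)$ cover more than (\ref{channel}). A combination $\sum_k a_kW_k$ with invertible coefficients becomes a plain sum after relabelling the messages. Fixed channel gains can be absorbed into the maps $f_k$, with $P$ the largest received power. A complex channel of length $n$ is a real one of length $2n$.
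\end{remark}

\section{A doubling inequality}\label{secdoubling}

Fix $m\ge2$. In this section $A=(X_A,W_A)$ and $B=(X_B,W_B)$ are independent random variables taking finitely many values in $\Z^n\times M$, where $M$ is a finite abelian group with $mM=0$.

\begin{definition}
Let $\kappa(A)=I(X_A;W_A)$, and put
$$d(A,B)=H(A+B)-\frac{H(A)+H(B)}2,\qquad \kappa(A,B)=\frac{\kappa(A)+\kappa(B)}2 .$$
The \textbf{doubling constant} $c(m)$ is the infimum of $d(A,B)/\kappa(A,B)$ over all $n$, $M$, $A$, $B$ with $\kappa(A,B)>0$.
\end{definition}

Since $d(A,B)\ge0$, we have $d(A,B)\ge c(m)\kappa(A,B)$ for every pair. The goal of the section is the following result.

\begin{theorem}\label{doubling}
We have $c(2)\ge\frac14$, and $\frac16\le c(m)\log m\le\frac12$ for all $m\ge2$. Moreover, as $m\to\infty$,
$$c(m)\log m=\frac12-O\Big(\frac1{\log\log m}\Big).$$
\end{theorem}

We start by comparing $\kappa$ with the effect of a dilation by $m$.

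\begin{lemma}\label{dilate}
We have $2\kappa(A,B)\le\Delta(mA,B)+\Delta(mB,A)$. In particular, $\kappa(A)\le\Delta(mA,A)$.
\end{lemma}

\begin{proof}
We have $mA=(mX_A,0)$, and multiplication by $m$ is injective on $\Z^n$. Hence
$$H(B+mA)=H(W_B)+H(X_B+mX_A\mid W_B)\ge H(W_B)+H(X_A).$$
Subtract $H(B)$, and add the same inequality with $A$ and $B$ exchanged.
\end{proof}

\begin{proposition}\label{crude}
We have $c(2)\ge\frac14$, and $\frac16\le c(m)\log m\le\frac12$ for all $m\ge2$.
\end{proposition}

\begin{proof}
Write $d=d(A,B)$, $a=\Delta(A,B)$, and $b=\Delta(B,A)$, so that $a+b=2d$. Primes denote independent copies, and we use Lemma~\ref{calculus} freely. We have
$$\Delta(2B,B)\le\Delta(2B,\,B+A+A')+\Delta(A+A',B)\le2b+2a=4d.$$
Apply Lemma~\ref{digits} to the binary expansion of $m$, with $j=\lfloor\log m\rfloor$. We obtain $\Delta(mA,B)\le4jd+(j+1)a$, and likewise $\Delta(mB,A)\le4jd+(j+1)b$. By Lemma~\ref{dilate}, $\kappa(A,B)\le(5j+1)d\le6d\log m$.

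For $m=2$, observe that $\Delta(B,B)\le\Delta(A+B,B)\le a+b$. Therefore
$$\Delta(2A,B)\le\Delta(2A,B+B')+\Delta(B,B)\le2a+2d.$$
Likewise $\Delta(2B,A)\le2b+2d$, and Lemma~\ref{dilate} gives $\kappa(A,B)\le4d$.

For the upper bound, let $A$ and $B$ be copies of $(\xi,\xi\bmod m)$, with $\xi$ as in Example~\ref{shaping}. Then $\kappa(A,B)=\log m$. By Lemma~\ref{maxent}, $d(A,B)=H(\xi+\xi')-H(\xi)\le\frac12+o(1)$ as $\nu\to\infty$.
\end{proof}

The next lemma shows that if a pair nearly attains $c(m)$, then so does the pair formed by two copies of its sum. Inequality (\ref{fibring}) in its proof is the fibring inequality of \cite{GGMT}.

\begin{lemma}\label{step}
Let $V$ and $V'$ be independent copies of $A+B$, and write $d=d(A,B)$, $\kappa=\kappa(A,B)$. Then
$$\kappa(V)\ge\kappa-d\qquad\text{and}\qquad d(V,V')\le2d-c(m)(\kappa-d).$$
\end{lemma}

\begin{proof}
Each component of $V$ has entropy at least the average of the entropies of the corresponding components of $A$ and $B$. Moreover $H(V)=d+(H(A)+H(B))/2$. This gives the first inequality.

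For the second, take an independent copy $(A',B')$ of $(A,B)$, and let $V=A+B'$, $V'=A'+B$. Since $(A+B)+(A'+B')=V+V'$,
$$2H(A+B)=H(A+B,\,A'+B')\ge H(V+V')+H(A+B\mid V,V').$$
Given $V=v$ and $V'=v'$, the variables $A$ and $B$ are independent. Denote them by $A_v$ and $B_{v'}$. We have $H(A\mid V)=H(B\mid V')=H(A)+H(B)-H(V)$. Thus the last display reads
\begin{equation}\label{fibring}
2d\ge d(V,V')+\E_{v,v'}\,d(A_v,B_{v'}).
\end{equation}
Conditioning on $V$ lowers $H(A)$ by $I(A;V)=\Delta(A,B)$, and lowers each of $H(X_A)$, $H(W_A)$ by at most this amount. Hence $\E_v\,\kappa(A_v)\ge\kappa(A)-\Delta(A,B)$, and similarly for $B$. By the definition of $c(m)$,
$$\E_{v,v'}\,d(A_v,B_{v'})\ge c(m)\,\E_{v,v'}\,\kappa(A_v,B_{v'})\ge c(m)(\kappa-d).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{doubling}]
Write $c=c(m)$. By Proposition~\ref{crude} we have $0<c\le1/(2\log m)$, and it remains to bound $1/c$ from above for large $m$. Choose $A,B$ such that $d_0=d(A,B)$ and $\kappa_0=\kappa(A,B)$ satisfy
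\begin{equation}\label{nearext}
\kappa_0>0,\qquad(1-c)d_0\le c\kappa_0 .
\end{equation}
Then $d_0\ge c\kappa_0>0$. Let $S_u$ be a sum of $u$ independent copies of $A+B$. For $i\ge1$ put
$$d_i=H(S_{2^i})-H(S_{2^{i-1}}),\qquad\kappa_i=\kappa(S_{2^{i-1}}).$$
These are the values of $d$ and $\kappa$ on two independent copies of $S_{2^{i-1}}$. Fix an integer $r\ge1$, and let $L=2^r$.

\emph{Step 1: the first doublings cost about $d_0$ each.} Let $e_i=d_i-c(\kappa_i-d_i)$. Since $d_i\ge c\kappa_i$, we have $e_i\ge cd_i$. Lemma~\ref{step} gives $d_{i+1}\le d_i+e_i$ and $\kappa_{i+1}\ge\kappa_i-d_i$ for all $i\ge0$. Therefore
$$e_{i+1}\le(1+c)(d_i+e_i)-c(\kappa_i-d_i)=(2+c)e_i+cd_i\le4e_i .$$
By (\ref{nearext}), $e_0\le2cd_0$. Summing the $e_i$ we find $d_i\le(1+4^ic)d_0$. Hence
\begin{equation}\label{D}
d_i\le D:=(1+256^rc)\,d_0\qquad\text{for } 0\le i\le4r.
\end{equation}

\emph{Step 2: a dilation by $L$ costs about $2r$ doublings.} By Lemma~\ref{calculus}, the increments $H(S_{v+1})-H(S_v)$ are non-increasing in $v$. If $v=2^i$ with $1\le i\le4r$, then the $v/2$ increments from $S_{v/2}$ to $S_v$ add up to at most $D$. Consequently
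$$\Delta(S_u,S_v)\le2uD/v\qquad\text{for all }u\ge1 .$$
Let $S=S_{L^2}$. This is a sum of $L$ independent copies of $S_L$. By part 1) of Lemma~\ref{calculus},
\begin{equation}\label{digitcost}
\Delta(aS_1,S)\le a\,\Delta(S_1,S_L)\le2D\qquad\text{for }0\le a<L.
\end{equation}
In the same way $\Delta(LS,S_{L^4})\le L\,\Delta(S_{L^2},S_{L^3})\le2D$. Together with (\ref{D}) this yields
\begin{equation}\label{slope}
\Delta(LS,S)\le\Delta(LS,S_{L^4})+H(S_{L^4})-H(S_{L^2})\le(2r+2)D.
\end{equation}

\emph{Step 3: conclusion.} Expand $m$ in base $L$, with $j+1$ digits and $j\le(\log m)/r$. By Lemmas~\ref{step}, \ref{dilate}, and \ref{digits}, and by (\ref{D}), (\ref{digitcost}), and (\ref{slope}),
\begin{align*}
\kappa_0-d_0\le\kappa(S_1)\le\Delta(mS_1,S_1)&\le H(S)-H(S_1)+\Delta(mS_1,S)\\
&\le2rD+j(2r+2)D+2(j+1)D .
\end{align*}
By (\ref{nearext}), $1/c\le1+\kappa_0/d_0$. Therefore
$$\frac1c\le2+(1+256^rc)\Big(\big(2+\tfrac4r\big)\log m+2r+2\Big).$$
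Take $r=\lfloor\frac1{16}\log\log m\rfloor$. Then $256^rc\le(\log m)^{-1/2}$, and we obtain $1/c\le(2+O(1/r))\log m$.
\end{proof}

\section{Bounds}\label{secbounds}

We prove two bounds, which hold for every length and every finite module $\Omega$. In particular they apply to the non-free ambient spaces of \cite{GR}.

\begin{notation}
Fix a computation code for $\Omega$, and let $F_\eps=H(W_\eps\mid Y_\eps)$. For a nonempty set $J$ of terminals let
$$Y_{J,\eps}=\sum_{k\in J}\eps_kX_k+Z,\qquad W_{J,\eps}=\sum_{k\in J}\eps_kW_k,\qquad i(J,\eps)=h(Y_{J,\eps})-h(Z).$$
\end{notation}

The quantity $i(J,\eps)$ is the mutual information between the messages and $Y_{J,\eps}$. The sum $W_{J,\eps}$ is uniform on $\Omega$. Moreover,
\begin{equation}\label{basic}
F_\eps\le1+p_\eps\log|\Omega|,\qquad H(W_{J,\eps}\mid Y_{J,\eps})\le F_\eps,\qquad i(J,\eps)\le n\gamma .
\end{equation}
The first inequality is Fano's. The second follows by revealing to the relay the messages outside $J$. The third holds because the $X_k$ are independent, so that the coordinates of $Y_{J,\eps}$ have total variance at most $n(1+KP)$.

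\begin{theorem}\label{boundknown}
Let $F=F_{\mathbf 1}$ and $b=\frac12\log\big(2\pi e(2+K^2/4)\big)$. For every $m\ge2$,
$$\log|\Omega|+t\,c(m)\log|\Omega/m\Omega|\le n\gamma+(t+2)(F+nb).$$
\end{theorem}

\begin{proof}
All signs equal $+1$, and we drop them from the notation. Let $\bar X_k\in\Z^n$ be obtained from $X_k$ by rounding each coordinate to a nearest integer. Put
$$\bar X_J=\sum_{k\in J}\bar X_k,\qquad A_J=(\bar X_J,\ W_J+m\Omega)\in\Z^n\times\Omega/m\Omega .$$
If $J'$ and $J''$ are disjoint, then $A_{J'}$ and $A_{J''}$ are independent and their sum is $A_{J'\cup J''}$.

Let $E=F+nb$. Since $\E\|Y_J-\bar X_J\|^2\le n(1+K^2/4)$, we have by (\ref{basic})
$$H(W_J\mid\bar X_J)\le H(W_J\mid Y_J)+I(W_J;Y_J\mid\bar X_J)\le F+h(Y_J-\bar X_J)-h(Z)\le E.$$
It follows that $H(A_J)\ge\log|\Omega|-E$ and $\kappa(A_J)\ge\log|\Omega/m\Omega|-E$ for all nonempty $J$. By the definition of $c(m)$,
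$$H(A_{J'\cup J''})\ge\frac{H(A_{J'})+H(A_{J''})}2+c(m)\big(\log|\Omega/m\Omega|-E\big).$$
Take $J$ of cardinality $2^t$ and halve it $t$ times. We obtain
$$H(A_J)\ge\log|\Omega|-E+t\,c(m)\big(\log|\Omega/m\Omega|-E\big).$$
On the other hand, by (\ref{basic}) and Lemma~\ref{maxent},
$$H(A_J)\le I(A_J;Y_J)+H(W_J\mid Y_J)+H(\bar X_J\mid Y_J)\le n\gamma+E .$$
The statement follows, because $c(m)\le1$.
\end{proof}

When all signs may occur, no rounding is needed. The reason is that a sum and a difference form an orthogonal pair of observations over $\R$, while they coincide modulo two.

\begin{theorem}\label{boundsigns}
Let $F=\max_\eps F_\eps$. Then
$$\log|\Omega|+\frac t2\log|\Omega/2\Omega|\le n\gamma+(t+1)F.$$
\end{theorem}

\begin{proof}
We show by induction on $j$ that for every $J$ of cardinality $2^j$ there are signs $\eps$ with
\begin{equation}\label{induction}
i(J,\eps)\ge\log|\Omega|-F+j\big(\tfrac12\log|\Omega/2\Omega|-F\big).
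\end{equation}
The theorem follows from the case $j=t$ and from (\ref{basic}). The case $j=0$ is a consequence of (\ref{basic}).

Let $j\ge1$ and split $J$ into halves $J'$ and $J''$. Choose signs on each half by the induction hypothesis. Let $U'$ and $U''$ be the corresponding signed sums of codewords, and $i'$, $i''$ the corresponding values of $i$. Consider
$$Y_+=U'+U''+Z_+,\qquad Y_-=U'-U''+Z_-,$$
with independent standard Gaussian vectors $Z_\pm$. Let $\mathbf W$ be the tuple of all messages. Each of $I(\mathbf W;Y_\pm)$ is of the form $i(J,\eps)$. As $Y_+$ and $Y_-$ are independent given $\mathbf W$,
\begin{equation}\label{split}
I(\mathbf W;Y_+)+I(\mathbf W;Y_-)=I(\mathbf W;Y_+,Y_-)+I(Y_+;Y_-).
\end{equation}
The vectors $(Y_+\pm Y_-)/2$ are observations of $U'$ and $U''$ in independent Gaussian noises of variance $\frac12$. Hence $I(\mathbf W;Y_+,Y_-)\ge i'+i''$.

The class $T$ of $W_{J,\eps}$ in $\Omega/2\Omega$ is uniform and does not depend on the signs. By (\ref{basic}), $H(T\mid Y_\pm)\le F$. Therefore
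$$I(Y_+;Y_-)\ge I(T;Y_-)-H(T\mid Y_+)\ge\log|\Omega/2\Omega|-2F.$$
By (\ref{split}), the larger of $I(\mathbf W;Y_\pm)$ satisfies (\ref{induction}).
\end{proof}

\section{Constructions}\label{secconstr}

To obtain more than $n$ generators, we encode into a lattice of rank $N\ge n$ and transmit only $n$ of the $N$ coordinates. The codebooks are thus pieces of cut-and-project sets in the sense of Meyer \cite{Meyer}. Shaping by random linear constraints is familiar from \cite{LFPNG}, and our analysis follows the binning method of \cite{YAG}. We need the leftover hash lemma \cite{HILL} in the following form.

\begin{lemma}\label{hash}
Let $G$ be uniform on $\F_q^{r\times N}$. Let $\mu$ be a measure on $\F_q^N$ of total mass $|\mu|\le1$, whose atoms are at most $2^{-\theta}$. Let $\mu_G$ be its image under $G$. Then
$$\E\sum_{s\in\F_q^r}\big|\mu_G(s)-q^{-r}|\mu|\big|\le(q^r2^{-\theta})^{1/2}.$$
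\end{lemma}

\begin{proof}
Two distinct vectors have the same image with probability $q^{-r}$. Hence $\E\sum_s(\mu_G(s)-q^{-r}|\mu|)^2\le\sum_x\mu(x)^2\le2^{-\theta}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{construction}
Fix $m\ge2$. For each $n$ let $\Omega_n$ be a finite abelian group with $m\Omega_n=0$, and let $N_n=\max\{n,\rk(\Omega_n)\}$. Assume that
$$\limsup_{n\to\infty}\frac1n\Big(\log|\Omega_n|+\frac{N_n}2\log K\Big)<\gamma .$$
Then there are computation codes of length $n$ for $\Omega_n$ with $\max_\eps p_\eps\to0$.
\end{theorem}

\begin{proof}
Write $\Omega=\Omega_n$ and $N=N_n$, and fix a surjective homomorphism $\varphi:\Z^N\to\Omega$. By assumption $N=O(n)$, and there are $P'<P$ and $\delta>0$ such that, for all large $n$,
\begin{equation}\label{slack}
\log|\Omega|+\frac N2\log K\le\frac n2\log(1+KP')-6\delta N .
\end{equation}

We first study an auxiliary experiment. Let $\xi_1,\dots,\xi_K\in\Z^N$ have independent coordinates, distributed as the variable $\xi$ of Example~\ref{shaping}. Let $X_k$ consist of the first $n$ coordinates of $\sqrt{P'}(\xi_k-\E\xi_k)/\sigma$. Put $V_\eps=\sum_k\eps_k\xi_k$ and $Y_\eps=\sum_k\eps_kX_k+Z$.

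Each of the first $n$ coordinates of $V_\eps$ has a linear estimate from $Y_\eps$ with mean square error $K\sigma^2/(1+KP')$. The other coordinates have variance $K\sigma^2$. Fix the parameter $\nu$ of $\xi$ large enough, independently of $n$. Applying Lemma~\ref{maxent} to each coordinate, we get
\begin{align*}
H(V_\eps\mid Y_\eps)&\le\frac N2\log(2\pi eK\sigma^2)-\frac n2\log(1+KP')+\delta N\\
&\le NH(\xi)+\frac N2\log K-\frac n2\log(1+KP')+2\delta N\ \le\ \Theta-4\delta N,
\end{align*}
where $\Theta=NH(\xi)-\log|\Omega|$ and the last step is (\ref{slack}).

Fix a prime $q>Km(\nu+1)$. Reduction modulo $q$ is injective on the support of each $\xi_k$ and of each $V_\eps$. Let $r=\lfloor(\Theta-2\delta N)/\log q\rfloor$, and let $G$ be independent and uniform on $\F_q^{r\times N}$. We claim two things.

\emph{a) Given $G$, one can recover $V_\eps$ from $(Y_\eps,GV_\eps)$ with probability $1-o(1)$.} List the vectors $v$ with $\Pr(V_\eps=v\mid Y_\eps)\ge2^{-\Theta+3\delta N}$. The negative logarithm of the posterior probability of $V_\eps$ is a sum of $N$ independent terms of bounded variance, and its mean is at most $\Theta-4\delta N$. So $V_\eps$ is on the list with probability $1-o(1)$. The list has at most $2^{\Theta-3\delta N}$ elements. Another element has the same image under $G$ with probability at most $2^{\Theta-3\delta N}q^{-r}\le q2^{-\delta N}$.

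\emph{b) On average over $G$, the pair $(\varphi(\xi_k),G\xi_k)$ is within $o(1)$ of uniform in total variation.} The map $\varphi$ factors through $\Z_m^N$, so $\varphi(\xi_k)$ is exactly uniform. Conditioning on $\varphi(\xi_k)$ therefore multiplies the probability of the value of $\xi_k$ by $|\Omega|$. By the law of large numbers, outside an event of probability $o(1)$ this conditional probability is at most $2^{-\Theta+\delta N}$. Discard that event, and apply Lemma~\ref{hash} on each fibre of $\varphi$. The claim follows from $q^r2^{-\Theta+\delta N}\le2^{-\delta N}$.

We now define the code. Draw $G$, and draw independent uniform vectors $s_1,\dots,s_K\in\F_q^r$. For each $k$ and $w\in\Omega$, draw $\xi_k(w)$ from the distribution of $\xi_k$ given $\varphi(\xi_k)=w$ and $G\xi_k=s_k$. If this event is impossible, choose $\xi_k(w)$ arbitrarily. Let $f_k(w)$ be the corresponding vector $X_k$ if its squared norm is at most $nP$, and $0$ otherwise. The relay applies the decoder in a) to $(Y_\eps,\sum_k\eps_ks_k)$, and outputs the image of the result under $\varphi$.

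By b), the joint distribution of $G$ and of the triples $(W_k,s_k,\xi_k(W_k))$ is within $o(1)$ of that of $G$ and of the triples $(\varphi(\xi_k),G\xi_k,\xi_k)$ in the auxiliary experiment. In that experiment $\|X_k\|^2\le nP$ with probability $1-o(1)$, and $\varphi(V_\eps)=\sum_k\eps_k\varphi(\xi_k)$. By a), the expected value of $\sum_\eps p_\eps$ is $o(1)$. Some outcome of the random choices gives the required code.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\Omega=R^\ell$ we have $\rk(\Omega)=\log|\Omega|/\beta$. Hence, by Theorem~\ref{construction}, a rate $\rho$ is achievable for all signs as soon as
$$\rho+\tfrac12\max\{1,\rho/\beta\}\log K<\gamma .$$
The assumption $P\ge4^\beta-1/K$ says that $\gamma\ge\beta+\frac12\log K$. The condition then holds for all $\rho<\beta\gamma/(\beta+\frac12\log K)$. This is the lower bound in 1).

For the upper bounds, consider a sequence of codes with limiting rate $\rho$ and vanishing error probability. By (\ref{basic}), $F=o(n)$. Let $p$ be a prime that attains the maximum in (\ref{rank}) for $R$. By Theorem~\ref{doubling},
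$$c(p)\log|\Omega/p\Omega|=\rk(\Omega)\,c(p)\log p\ge\frac{\log|\Omega|}{6\beta}.$$
Theorem~\ref{boundknown} with $m=p$ gives $\rho(1+t/(6\beta))\le\gamma+(t+2)b$. If $|R|$ is a power of two, then $p=2$ and we may use $c(2)\ge\frac14$. This proves 1).

In case 2) we have $m\Omega=0$ and $\beta=\log m$. Theorem~\ref{boundknown} gives $\rho(1+t\,c(m))\le\gamma+(t+2)b$. This is the claim with $\eta_m=\frac12-c(m)\log m$, which is $O(1/\log\log m)$ by Theorem~\ref{doubling}.

In case 3) we have $t=\log K$ and $\log|\Omega/2\Omega|=\log|\Omega|/\beta$. Theorem~\ref{boundsigns} gives $\rho(1+t/(2\beta))\le\gamma$, which matches the lower bound.
\end{proof}

\begin{remark}
With known signs we do not determine the exact high-SNR slope for an individual ring. For the XOR of two bit strings, our results place the limit points of $C_R(P)/\gamma$ between $2/3$ and $4/5$. We conjecture that $c(m)=1/(2\log m)$ for all $m$. By Theorem~\ref{boundknown}, this would make the lower bound of Theorem~\ref{main} tight up to $O_K(1)$ for every finite ring, whenever $K$ is a power of two.
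\end{remark}

\end{document}
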